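# Continuous cohomology, one skeleton at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real singular cochain on a space $X$ is *continuous* if it is a continuous function of the simplex, for the compact–open topology. Answering a question of Mostow, Frigerio showed that continuous cochains compute singular cohomology whenever $X$ is homotopy equivalent to a metrizable locally contractible space. We give a short elementary proof, based on averaging deformations of simplices with a partition of unity. Under the same hypothesis, the argument also shows that the isomorphism is isometric, and that bounded continuous cochains compute bounded cohomology isometrically.

## 1. Preliminaries and statements

For a topological space $X$, we write $S_n(X)$ for the space of singular simplices $\Delta_n\to X$ with the compact–open topology, and $C_*(X)$, $C^*(X)$ for the real singular chain and cochain complexes. Chains carry the norm $\|\sum c_s s\|_1=\sum|c_s|$. A cochain $\varphi\in C^n(X)$ is the same thing as a real function on $S_n(X)$, and we put
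$$\|\varphi\|=\sup\{|\varphi(s)| : s\in S_n(X)\}\in[0,\infty].$$

The continuous, the bounded, and the bounded continuous cochains form subcomplexes $C_c^*(X)$, $C_b^*(X)$ and $C_{b,c}^*(X)$, with cohomology $H_c^*(X)$, $H_b^*(X)$ and $H_{b,c}^*(X)$. In these modules, as in $H^*(X)$, the seminorm of a class is the infimum (possibly infinite) of the norms of its representatives. We study the maps
$$i^*\colon H_c^*(X)\to H^*(X),\qquad i_b^*\colon H_{b,c}^*(X)\to H_b^*(X)$$
induced by inclusion.

We call $X$ *locally contractible* if every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that $V\hookrightarrow U$ is null-homotopic. This holds in particular when every point has a basis of contractible neighbourhoods.

### 1.1. Continuous vs. singular cohomology

The bijectivity of $i^*$ for well-behaved spaces was asserted by Bott [Bot75], and Mostow [Mos76, p. 27] pointed out that the expected proof runs into trouble. The main obstacle is excision, because the number of subdivisions needed to make a simplex small is a discontinuous function of the simplex. Mdzinarishvili [Mdz09] verified the Eilenberg–Steenrod axioms on metric spaces, and Frigerio obtained the following result.

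**Theorem 1.1** ([Fri11, Theorem 1.1])**.** *If $X$ is homotopy equivalent to a metrizable locally contractible space, then $i^*$ is an isomorphism.*

Frigerio's proof sheafifies both complexes and compares the resulting acyclic resolutions. To return from sheaves to cochains, it uses an extension theorem for continuous cochains and an analysis of iterated barycentric subdivision on locally zero cochains. The proof below uses no sheaves, no excision and no subdivision operator.

### 1.2. Seminorms and bounded cochains

Our construction controls norms, so it proves the next statement at the same time.

**Theorem 1.2.** *If $X$ is homotopy equivalent to a metrizable locally contractible space, then $i^*$ and $i_b^*$ are isometric isomorphisms.*

The hypothesis holds for every CW-complex, as noted in [Fri12]. Indeed, a CW-complex is homotopy equivalent to a simplicial complex with the metric topology [Mil59, Theorem 2], and such a complex is locally contractible.

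Theorem 1.2 therefore contains [Fri11, Theorems 1.2 and 1.3]. These state that, for path connected spaces of the homotopy type of a countable CW-complex, $i_b^*$ has an isometric right inverse and $i^*$ is isometric. They were proved by a separate method, based on relatively injective resolutions and on Ivanov's deep theorem about the bounded cochains of a universal covering [Iva87]. The method was extended to certain pairs in [FP12].

The injectivity of $i_b^*$ was established in [Fri11] for spaces with contractible universal covering and in degree one, and was left open in general [Fri11, Remark 5.2]; see also [Fri17, §8.1]. We know of no earlier proof of it. The smooth variant of the theory and the proportionality principle, which are also discussed in [Fri11], are not treated here.

### 1.3. The method and its sources

Let $A_k^*$ consist of the cochains which are continuous as long as the $k$-skeleton of the simplex is kept fixed. These complexes increase from $A_{-1}^*=C_c^*(X)$ to $C^*(X)$. To pass from $A_k^*$ back to $A_{k-1}^*$, we deform each $k$-face of a simplex, relative to its boundary, to a model simplex. The models are chosen at random, independently for different faces, with probabilities given by a partition of unity. After averaging, the $k$-skeleton of the result depends on the original $k$-faces only through these probabilities, which vary continuously.

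Several ingredients are borrowed. Deforming singular simplices compatibly with faces, by homotopy extension, is the technique of Eilenberg and Zilber [EZ50]. Bowen [Bow04] proposed choosing representatives of simplices dimension by dimension in order to study measure homology. Products of partition functions over the *vertices* of a simplex appear in [Fri11, Proposition 4.11], and this is the closest precedent for our weights. Lemma 3.2 is a version with parameters of the classical cell-by-cell proof that nearby maps from a finite polyhedron to a locally contractible metric space are homotopic. What we add is the filtration $A_k^*$, which makes averaging possible over faces of every dimension.

### 1.4. Plan of the paper

Section 2 recalls homotopy invariance and defines the filtration. Section 3 constructs the averaging operator, and Section 4 deduces both theorems. The Appendix proves the one local fact that we need about spaces of simplices.

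## 2. Basic properties of continuous cochains

Put $I=[0,1]$. We freely use the exponential law [Hat02, Proposition A.14]: for $K$ compact Hausdorff, a map from any space $Z$ to the space of maps $K\to X$ is continuous if and only if the associated map $Z\times K\to X$ is continuous.

### 2.1. Prisms and homotopy invariance

Let $e_0,\dots,e_n$ be the vertices of $\Delta_n$ and let $\varepsilon_i\colon\Delta_{n-1}\to\Delta_n$ be the usual face inclusions. We write $\partial_i s=s\circ\varepsilon_i$ and $d=\sum(-1)^i\partial_i$.

For $0\le j\le n$, let $\pi_j\colon\Delta_{n+1}\to\Delta_n\times I$ be the affine simplex with vertices $(e_0,0),\dots,(e_j,0),(e_j,1),\dots,(e_n,1)$. A homotopy $G\colon\Delta_n\times I\to X$ has the prism chain $\Pi(G)=\sum_j(-1)^j\,G\circ\pi_j$, which satisfies
$$d\,\Pi(G)=G(\cdot,1)-G(\cdot,0)-\sum_{i=0}^n(-1)^i\,\Pi\big(G\circ(\varepsilon_i\times\mathrm{Id})\big). \tag{1}$$
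The last sum is absent for $n=0$; see [Hat02, proof of Theorem 2.10].

The following observation is essentially [Fri11, Proposition 2.4].

**Lemma 2.1.** *A homotopy equivalence induces isometric isomorphisms on $H^*$, $H_c^*$, $H_b^*$ and $H_{b,c}^*$, and these commute with $i^*$ and $i_b^*$.*

*Proof:* Pulling back by a continuous map preserves continuity of cochains, does not increase norms, and commutes with the inclusions. So it is enough to see that homotopic maps agree in each theory. By (1), a homotopy $G\colon X\times I\to Y$ gives the chain homotopy $s\mapsto\Pi(G\circ(s\times\mathrm{Id}))$. For $s\in S_n(X)$ this is a signed sum of $n+1$ simplices depending continuously on $s$. Its dual therefore preserves both continuity and boundedness. ∎

### 2.2. The filtration by skeleta

For $k\ge-1$, let $\Delta_n^k$ be the $k$-skeleton of $\Delta_n$, with $\Delta_n^{-1}=\emptyset$. Two singular $n$-simplices are *$k$-equivalent* if they agree on $\Delta_n^k$. Let $S_n^k$ be the set $S_n(X)$, topologized as the disjoint union of the $k$-equivalence classes, each class keeping its compact–open topology. The following criterion is immediate from this definition.

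> $(*)$ Let $U\subseteq S_n(X)$ and let $f\colon U\to S_m(X)$ be continuous for the compact–open topologies. If $f$ takes $k$-equivalent simplices to $l$-equivalent simplices, then $f$ is continuous from the subspace $U$ of $S_n^k$ to $S_m^l$.

Define
$$A_k^n=\{\varphi\in C^n(X) : \varphi\text{ is continuous on }S_n^k\}.$$
Applying $(*)$ to the maps $\partial_i$ shows that $A_k^*$ is a subcomplex of $C^*(X)$. The topology of $S_n^k$ gets finer as $k$ grows, and it is discrete for $k\ge n$. Hence
$$C_c^*(X)=A_{-1}^*\subseteq A_0^*\subseteq A_1^*\subseteq\cdots,\qquad A_k^n=C^n(X)\ \text{ for }k\ge n. \tag{2}$$

## 3. Averaging deformations of simplices

In this section $X$ is metrizable and locally contractible, and $k\ge0$ is fixed. Our goal is the following comparison of $A_{k-1}^*$ with $A_k^*$.

**Proposition 3.1.** *There are linear maps $P\colon C_n(X)\to C_n(X)$ and $T\colon C_n(X)\to C_{n+1}(X)$, for $n\ge0$, such that:*

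(a) *$dT+Td=P-\mathrm{Id}$; in particular, $P$ is a chain map;*

(b) *$\|Ps\|_1\le1$ and $\|Ts\|_1\le n+1$ for every $s\in S_n(X)$;*

(c) *the dual map $P^*$ takes $A_k^*$ into $A_{k-1}^*$, and the dual map $T^*$ preserves both $A_{k-1}^*$ and $A_k^*$.*

### 3.1. The weights

Local contractibility enters only through the next lemma, which is proved in the Appendix.

**Lemma 3.2.** *Every $\tau\in S_k(X)$ has an open neighbourhood $N_\tau$ in the space $\{s\in S_k(X): s=\tau\text{ on }\partial\Delta_k\}$ with the following property. There is a continuous map $h_\tau\colon N_\tau\times\Delta_k\times I\to X$ such that, for each $s\in N_\tau$, the map $h_\tau(s,\cdot,\cdot)$ is a homotopy from $s$ to $\tau$ relative to $\partial\Delta_k$.*

The sets $N_\tau$ form an open cover of $S_k^{k-1}$. This space is metrizable, being a disjoint union of subspaces of $S_k(X)$, which carries the uniform metric. Every indexed open cover of a metrizable space has a subordinate partition of unity [Mun00, Theorems 41.4 and 41.7]. We thus obtain continuous functions $\rho_\tau\colon S_k^{k-1}\to[0,1]$, whose supports form a locally finite family, with
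$$\operatorname{supp}\rho_\tau\subseteq N_\tau,\qquad \sum_\tau\rho_\tau=1.$$

We identify each $k$-dimensional face $F$ of $\Delta_n$ with $\Delta_k$ by the order-preserving affine map. The restriction of $s\in S_n(X)$ to $F$ is then a simplex $s_F\in S_k(X)$.

A *labelling* of $\Delta_n$ is a function $a$ assigning a simplex $a(F)\in S_k(X)$ to each $k$-face $F$. For a labelling $a$ we set
$$w_a(s)=\prod_F\rho_{a(F)}(s_F),\qquad U_a=\{s\in S_n(X): s_F\in N_{a(F)}\text{ for all }F\}.$$
If $n<k$, there is only the empty labelling, for which $w_a=1$ and $U_a=S_n(X)$.

By $(*)$, each of the finitely many maps $s\mapsto s_F$ is continuous from $S_n^{k-1}$ to $S_k^{k-1}$. Consequently:

> (W) On $S_n^{k-1}$, the functions $w_a$ are continuous, their supports form a locally finite family, and $U_a$ is an open set containing $\operatorname{supp}w_a$. The same then holds for the finer topology of $S_n^k$.

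A labelling $a$ of $\Delta_n$ restricts to a labelling $\partial_ia$ of $\Delta_{n-1}$, given by $(\partial_ia)(F)=a(\varepsilon_i(F))$. Summing over the label of one face replaces the corresponding factor of $w_a$ by $1$. So, for every labelling $b$ of $\Delta_{n-1}$,
$$\sum_a w_a(s)=1,\qquad \sum_{a:\ \partial_ia=b}w_a(s)=w_b(\partial_is). \tag{3}$$

### 3.2. The deformations

Put $L_n=(\Delta_n\times\{0\})\cup(\Delta_n^k\times I)$. We need the homotopy extension property in a form compatible with faces.

**Lemma 3.3.** *There are retractions $R_n\colon\Delta_n\times I\to L_n$ such that $R_n\circ(\varepsilon_i\times\mathrm{Id})=(\varepsilon_i\times\mathrm{Id})\circ R_{n-1}$ for all $n\ge1$ and all $i$.*

*Proof:* For $n\le k$, take the identity. For $n>k$, first define a map on $(\Delta_n\times\{0\})\cup(\partial\Delta_n\times I)$, using the identity on the bottom and the required formula on the sides. The definitions agree where a side meets the bottom. By induction they also agree where two sides meet, since both are given there by $R_{n-2}$. The resulting map is a retraction onto $L_n$. Now precompose it with the radial retraction of $\Delta_n\times I$ onto the union of its bottom and sides. ∎

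Given a labelling $a$ and $s\in U_a$, define $g_{a,s}\colon L_n\to X$ by
$$g_{a,s}(p,t)=\begin{cases}s(p)&\text{if }t=0\text{ or }p\in\Delta_n^{k-1},\\ h_{a(F)}(s_F,p,t)&\text{if }p\text{ lies in the }k\text{-face }F.\end{cases}$$
These formulae agree on overlaps, because $h_{a(F)}(s_F,\cdot,\cdot)$ starts at $s_F$ and is stationary on $\partial F$. They involve finitely many closed pieces, so $g_{a,s}(p,t)$ is jointly continuous in $(s,p,t)$.

We set
$$D_{a,s}=g_{a,s}\circ R_n\colon\Delta_n\times I\to X.$$
This homotopy depends continuously on $s\in U_a$, starts at $s$, and coincides with $g_{a,s}$ on $L_n$. If $s\in U_a$, then $\partial_is\in U_{\partial_ia}$, and Lemma 3.3 gives
$$D_{a,s}\circ(\varepsilon_i\times\mathrm{Id})=D_{\partial_ia,\,\partial_is}. \tag{4}$$

### 3.3. Proof of Proposition 3.1

For $s\in S_n(X)$ define
$$Ps=\sum_a w_a(s)\,D_{a,s}(\cdot,1),\qquad Ts=\sum_a w_a(s)\,\Pi(D_{a,s}).$$
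The sums run over the finitely many labellings with $w_a(s)\ne0$, and for these $s\in U_a$. The weights are nonnegative and add up to $1$, which proves (b).

Using (1) and (4), and then (3), we get
$$\begin{aligned}dTs&=Ps-s-\sum_i(-1)^i\sum_a w_a(s)\,\Pi(D_{\partial_ia,\,\partial_is})\\&=Ps-s-\sum_i(-1)^i\sum_b w_b(\partial_is)\,\Pi(D_{b,\,\partial_is})\\&=Ps-s-Tds.\end{aligned}$$
This proves (a).

For (c), let $l\in\{k-1,k\}$. By (W), a sum $\sum_a w_af_a$ is continuous on $S_n^l$ whenever each $f_a$ is a continuous real function on the subspace $U_a$ of $S_n^l$. We may therefore consider one labelling $a$ at a time.

The simplex $D_{a,s}(\cdot,1)$ equals $s$ on $\Delta_n^{k-1}$ and equals $a(F)$ on each $k$-face $F$. Hence the map $s\mapsto D_{a,s}(\cdot,1)$ takes $(k-1)$-equivalent simplices to $k$-equivalent ones. If $\varphi\in A_k^n$, it follows from $(*)$ that $s\mapsto\varphi(D_{a,s}(\cdot,1))$ is continuous on $U_a\subseteq S_n^{k-1}$. Thus $P^*\varphi\in A_{k-1}^n$.

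For both values of $l$, the restriction of $D_{a,s}$ to $\Delta_n^l\times I$ is determined by $a$ and by the restriction of $s$ to $\Delta_n^l$. Moreover $\pi_j(\Delta_{n+1}^l)\subseteq\Delta_n^l\times I$, since the first component of $\pi_j$ is a simplicial map. So $s\mapsto D_{a,s}\circ\pi_j$ preserves $l$-equivalence. If $\varphi\in A_l^{n+1}$, it follows from $(*)$ that $s\mapsto\varphi(\Pi(D_{a,s}))$ is continuous on $U_a\subseteq S_n^l$. Thus $T^*\varphi\in A_l^n$. ∎

## 4. Proofs of Theorems 1.1 and 1.2

By Lemma 2.1 we may assume that $X$ itself is metrizable and locally contractible.

Fix $k\ge0$. By parts (a) and (c) of Proposition 3.1, the map $P^*\colon A_k^*\to A_{k-1}^*$ is a two-sided homotopy inverse of the inclusion $A_{k-1}^*\hookrightarrow A_k^*$, both homotopies being restrictions of $T^*$. By (b), the maps $P^*$ and $T^*$ preserve boundedness, so the same is true for the subcomplexes of bounded cochains. Neither the inclusion nor $P^*$ increases norms. Hence the inclusion induces isometric isomorphisms
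$$H^*(A_{k-1}^*)\cong H^*(A_k^*),\qquad H^*\big(A_{k-1}^*\cap C_b^*(X)\big)\cong H^*\big(A_k^*\cap C_b^*(X)\big).$$

Now fix a degree $n$ and compose these isomorphisms for $k=0,\dots,n$. By (2), we have $A_{-1}^*=C_c^*(X)$, while $A_n^*$ has the same cocycles and coboundaries in degree $n$ as $C^*(X)$. The corresponding statements hold for bounded cochains. The two compositions are therefore $i^n$ and $i_b^n$, and both are isometric isomorphisms. ∎

**Remark 4.1.** Write $P_k$ for the operator $P$ constructed for the integer $k$. The proof shows that both $(i^n)^{-1}$ and $(i_b^n)^{-1}$ are given by
$$[\varphi]\longmapsto[\varphi\circ P_n\circ\cdots\circ P_0].$$
In particular, every cocycle is cohomologous to a continuous cocycle whose norm is no larger.

## Appendix A. Simplices with prescribed boundary

*Proof of Lemma 3.2:* Fix a metric on $X$, write $B(x,r)$ for open balls, and put $K=\tau(\Delta_k)$.

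For every $r>0$ there is $\delta\in(0,r]$ such that $B(x,\delta)\hookrightarrow B(x,r)$ is null-homotopic for all $x\in K$. Indeed, each $y\in K$ has an open neighbourhood $V_y\subseteq B(y,r/2)$ which is null-homotopic in $B(y,r/2)$. Since $K$ is compact, for small $\delta$ every ball $B(x,\delta)$ with $x\in K$ lies in some $V_y$, and then $B(y,r/2)\subseteq B(x,r)$.

By descending induction we can therefore choose $0<r_0<\dots<r_{k+1}=1$, with $2r_j\le r_{j+1}$, such that
$$B(x,2r_j)\hookrightarrow B(x,r_{j+1})\ \text{ is null-homotopic for all }x\in K,\ 0\le j\le k. \tag{5}$$
Take a finite triangulation of $\Delta_k$, by affine simplices, so fine that $\operatorname{diam}\tau(E)<r_0$ for each of its simplices $E$. Choose points $x_E\in\tau(E)$, and set
$$N=N_\tau=\Big\{s\in S_k(X): s=\tau\text{ on }\partial\Delta_k,\ \max_p\operatorname{dist}(s(p),\tau(p))<r_0\Big\}.$$

For $s\in N$, define $h(s,p,0)=s(p)$, and define $h(s,p,t)=\tau(p)$ if $t=1$ or $p\in\partial\Delta_k$. We extend $h$ continuously over the sets $N\times E\times I$, by induction on $j=\dim E$, so that
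$$h(N\times E\times I)\subseteq B(x_E,r_{j+1}). \tag{6}$$

If $E\subseteq\partial\Delta_k$, then $h$ is already defined there and (6) holds. Otherwise, the part of $N\times E\times I$ on which $h$ is already defined is $N\times Q$, where
$$Q=(E\times\{0,1\})\cup(\partial E\times I)$$
is the boundary of the convex cell $E\times I$. On $E\times\{0,1\}$ the values of $h$ lie in $B(x_E,2r_0)$. For a proper face $E'$ of $E$, the values on $E'\times I$ lie in $B(x_{E'},r_j)\subseteq B(x_E,r_j+r_0)$. Hence $h(N\times Q)\subseteq B(x_E,2r_j)$.

By (5), there is a homotopy $G\colon B(x_E,2r_j)\times I\to B(x_E,r_{j+1})$ from the inclusion to a constant map. Let $c$ be the barycentre of $E\times I$, and set
$$h\big(s,(1-u)z+uc\big)=G\big(h(s,z),u\big),\qquad s\in N,\ z\in Q,\ u\in I.$$
This is well defined because $G(\cdot,1)$ is constant. It is continuous because $Q\times I$ is compact, so that the surjection $(s,z,u)\mapsto(s,(1-u)z+uc)$ is closed, hence a quotient map. It extends the previous definition and satisfies (6).

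The finitely many closed sets $N\times E\times I$ cover $N\times\Delta_k\times I$, so these extensions glue to the required map $h_\tau$. ∎
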